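\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\DR}{\operatorname{DR}}
\newcommand{\pv}{\operatorname{pv}}

\begin{document}
\title{Divergent integrals and residues along singular divisors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the residue formulas of Felder and Kazhdan for regularized integrals of a meromorphic times an antimeromorphic form to arbitrary divisors and to poles of arbitrary order. The top logarithmic divergence is a cup product with a residue class built from Bernstein's functional equation, and the same residue gives the leading dependence on the cut-off. The original formulas remain valid exactly for hypersurfaces with rational singularities, and we find the optimal exponent of the remainder. For logarithmic forms the degree of the divergence is read off from Poincar\'e residues. In general it is not bounded in terms of the weight.
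\end{abstract}
\maketitle

\section{Introduction}\label{s-1}
Fix a compact complex manifold $X$ of dimension $n$ and an effective divisor $D$ with complement $U$. If $\alpha$ and $\beta$ are meromorphic $n$-forms with poles on $D$, the integral of $\alpha\wedge\bar\beta$ usually diverges. One regularizes it with a \emph{cut-off function}, namely a function $\lambda$ that has the form $e^\psi|f|$, with $\psi$ smooth and real, for every local equation $f$ of $D$. We put
\[
\langle\alpha,\beta\rangle_{\lambda,\epsilon}=c_n\int_{\lambda\geq\epsilon}\alpha\wedge\bar\beta,
\qquad c_n=\frac{i^{n^2}}{(2\pi)^n},\qquad t=\log\frac1{\epsilon^2}.
\]
Motivated by Witten's calculations in superstring theory \cite{Wi}, Felder and Kazhdan \cite{FK1} studied the case where $D$ is smooth and reduced and $\beta$ has a simple pole. In our normalization they proved that
\begin{gather}
\langle\alpha,\beta\rangle_{\lambda,\epsilon}
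=t\,c_{n-1}\int_D\Res\alpha\wedge\overline{\Res\beta}+I_1(\lambda)+O(\epsilon),\label{e-1}\\
I_1(e^\varphi\lambda)-I_1(\lambda)
=2c_{n-1}\int_D\Res_\partial(\varphi\alpha)\wedge\overline{\Res\beta}.\label{e-2}
\end{gather}
Here $\Res$ is the Leray residue, $\Res_\partial$ is their residue of Dolbeault forms, and $\varphi$ is any smooth real function.

Poles of higher order and normal crossings were taken up in \cite{FK2}, and Lennartsson \cite{Le} expressed coefficients of such expansions by Dolbeault and Aeppli residues. For arbitrary singularities Svensson \cite{Sv1} obtained an asymptotic expansion, which in our setting has the form
\[
\langle\alpha,\beta\rangle_{\lambda,\epsilon}=\sum_{\sigma>0}\epsilon^{-2\sigma}P_{\sigma,\lambda}(t)+P_\lambda(t)+o(1)
\]
with polynomials $P_{\sigma,\lambda}$ and $P_\lambda$. He showed that the finite part $I_1=P_\lambda(0)$ depends on $\varphi$ through a polynomial of degree at most $n$. Its coefficients are currents defined by meromorphic continuation; see \cite{Sv2} for a calculus for them. Our aim is to supply the counterpart of the right-hand sides of \eqref{e-1} and \eqref{e-2}, with no hypothesis on $D$ or on the poles.

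We attach to $\beta$ an integer $k$ and a residue $R\beta$. Both are read off from a functional equation $s^kgf^s=Q(s)f^s$, where $\beta=g\,dz$ locally and $Q(s)$ is a differential operator. The residue has a class $[R\beta]\in H^n_c(U)$, which comes from $H^{n-1}(D)$ if $k\geq1$. The main result, Theorem \ref{t-main}, says that
\begin{equation}\label{e-3}
P_\lambda(t)=\frac{t^k}{k!}\,c_n\int_U[\alpha]\cup\overline{[R\beta]}+\text{terms of lower degree}.
\end{equation}
The residue also pairs with smooth $(n,0)$-forms having poles on $D$. This pairing $(\ ,R\beta)$ vanishes on $\partial$-exact forms, and
\begin{equation}\label{e-4}
P_{e^\varphi\lambda}(t)=\frac1{k!}\bigl((t+2\varphi)^k\alpha,R\beta\bigr)+\text{terms of lower degree in }(t,\varphi).
\end{equation}
In the situation of \cite{FK1} we have $k=1$ and recover \eqref{e-1} and \eqref{e-2}.

As in \cite{FK1}, the theorem has a local form in which $\alpha$ is smooth on $U$ and has compact support. In this form the degree $k$ is always attained, and so we can determine the exact range of the earlier formulas for reduced $D$ (Theorem \ref{t-crit}). Formulas \eqref{e-1} and \eqref{e-2} persist, with a remainder of optimal exponent, if and only if $D$ has rational singularities. The finite part is affine in $\varphi$ for poles of all orders if and only if $D$ is a rational homology manifold. In that case the coefficient of $t$ is still the intersection number of the Leray residues.

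Powers of $\epsilon^{-1}$ are absent for all $\alpha$ precisely when $\beta$ is logarithmic. Then $k$ is the maximal length of a nonzero iterated Poincar\'e residue, and \eqref{e-4} becomes a sum over the strata of a resolution (Theorem \ref{t-log}). This suggests that $k$ is always determined by the weight of $\beta$. Theorem \ref{t-ex} shows that it is not even bounded by a function of the weight.

The proofs rest on Kashiwara's duality between holonomic modules and distributions \cite{Ka2}. Its use for poles of $|f|^{2s}$ is due to Barlet, Kashiwara and Sabbah, see \cite{BK,Sab}. The orders of poles in Proposition \ref{p-poles}, and with them the degrees in Theorem \ref{t-main}(i), can also be deduced from Davis--L\H orincz--Yang \cite{DLY}, Theorem 1.8. The multiplicities involved are among the invariants $\nu$ of L\H orincz and Yang \cite{LY}. These authors showed that $\nu$ can exceed the weight, and answered a question of Torrelli \cite{To} by an example with $k=2$, based on one of Saito \cite{Sa3}. Theorem \ref{t-ex} adapts Saito's idea of a tuned deformation to obtain every $k\geq2$. What we add to these works are the residue formulas and their consequences for the regularized integral.

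Section \ref{s-2} constructs the residue and compares its pairing with the cup product. The theorems are stated in Section \ref{s-3}. Section \ref{s-4} contains the facts on zeta functions that we need, and Sections \ref{s-5} and \ref{s-6} contain the proofs.

\section{Residues along a singular divisor}\label{s-2}
From now on $X$ is connected, and is either compact or a relatively compact open subset of a complex manifold to which the given holomorphic data extend. The divisor $D$ is nonzero, and we use the same letter for its support. We write $j\colon U\to X$ for the inclusion, $\cD$ for the sheaf of holomorphic differential operators, and $\cM=\cO(*D)$. The sheaves of meromorphic and of smooth forms with poles on $D$ are $\Omega^n(*D)$ and $\mathcal A^{p,0}(*D)=\mathcal A^{p,0}\otimes_\cO\cM$. In local coordinates, $dz=dz_1\wedge\dots\wedge dz_n$ and $\partial_i=\partial/\partial z_i$. The de Rham complex $\DR(\mathcal N)=\Omega^\bullet\otimes_\cO\mathcal N$ of a $\cD$-module is placed in degrees $0,\dots,n$.

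\subsection{The Bernstein polynomial of a form}
The Bernstein polynomial $b_f$ of a local equation at a point of $D$ is the monic polynomial of least degree with $b_f(s)f^s\in\cD[s]f^{s+1}$. It is divisible by $s+1$, and its roots are negative rational numbers \cite{Ka1}. A functional equation at a point holds in a neighbourhood, so only finitely many such polynomials occur on $X$. Let $-\kappa$ be the largest of their roots. Then $0<\kappa\leq1$.

\begin{definition}
Let $\beta\in\Gamma(X,\Omega^n(*D))$, written locally as $g\,dz$. At each point take the monic polynomial $B$ of least degree with
\[
B(s)\,gf^s\in\cD[s]f^s,
\]
and let $B_\beta$ be the least common multiple of these polynomials. We denote by $\nu_\sigma$ the order of vanishing of $B_\beta$ at $\sigma$, and put $k(\beta)=\nu_0$.
\end{definition}

If $f^mg$ is holomorphic, $B$ divides $b_f(s-1)\cdots b_f(s-m)$. Hence $B_\beta$ exists and has rational roots. For $g=1/f$ we get $B(s)=b_f(s-1)$. Multiplying $f$ by a unit $e$ replaces an operator $Q(s)$ in the functional equation by $e^sQ(s)e^{-s}$, and a change of coordinates multiplies $g$ by a unit. So $B_\beta$ is independent of these choices.

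For $\sigma\in\mathbb R$ let $\cD_\sigma$ be obtained from $\cD[s]$ by inverting the polynomials in $s$ that do not vanish at $\sigma$. Then $\nu_\sigma$ is the least $\nu\geq0$ for which, near every point,
\begin{equation}\label{e-fe}
(s-\sigma)^\nu gf^s=Q(s)f^s\quad\text{for some }Q\in\cD_\sigma .
\end{equation}

\subsection{The residue of a meromorphic form}
Let $\mathcal J\subset\cD$ be the left ideal of all $Q(0)$, where $Q\in\cD_0$ and $Q(s)f^s=0$. It does not depend on $f$, because $e^sQe^{-s}\equiv Q$ modulo $s$. We obtain a $\cD$-module on $X$,
\[
\cM_!=\cD/\mathcal J,\qquad\text{locally}\quad\cM_!\cong\cD_0f^s/s\cD_0f^s.
\]
The surjection $\cM_!\to\cO$, $[Q]\mapsto Q(1)$, where the operator is applied to the constant function, is an isomorphism over $U$. Let $\mathcal K$ be its kernel.

\begin{definition}
The \emph{residue} of $\beta$ is the section $R\beta\in\Gamma(X,\Omega^n\otimes_\cO\cM_!)$ given locally by $dz\otimes[Q(0)]$, where $Q$ satisfies \eqref{e-fe} with $\sigma=0$ and $\nu=k(\beta)$.
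\end{definition}

By the preceding remarks this is independent of $Q$, $f$ and the coordinates. If $k(\beta)\geq1$, setting $s=0$ in \eqref{e-fe} shows that $R\beta$ is a section of $\Omega^n\otimes\mathcal K$, so it is supported on $D$.

\begin{example}\label{x-mon}
Let $f=z_1^{a_1}\cdots z_r^{a_r}$. For $I\subset\{1,\dots,r\}$ let $a_I$, $z_I$, $\partial_I$ be the products of the $a_i$, $z_i$, $\partial_i$ with $i\in I$. Then for holomorphic $h$,
\[
s^{|I|}\,\frac h{z_I}\,f^s=\frac h{a_I}\,\partial_If^s .
\]
In particular, for $f=z_1$ the residue of $h\,dz/z_1$ is $dz\otimes[h\partial_1]$. It depends only on $h|_D$ and encodes the Poincar\'e residue.
\end{example}

\subsection{Residues of Dolbeault forms}
For an operator $Q(s)$ let $\bar Q(s)$ be the conjugate operator, with $s$ left unchanged.

\begin{lemma}\label{l-pv}
For a local section $u$ of $\cM$, the distribution $u|f|^{2s}$, defined for large $\operatorname{Re}s$, extends holomorphically to $\operatorname{Re}s>-\kappa$.
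\end{lemma}
\begin{proof}
Iterating Bernstein's equation and conjugating it gives
\[
b_f(s)\cdots b_f(s+N-1)\,u|f|^{2s}=\bar Q_N(s)\bigl(u\bar f^N|f|^{2s}\bigr),\qquad Q_N\in\cD[s].
\]
For large $N$ the function in parentheses is locally bounded when $\operatorname{Re}s>-1$. The polynomial on the left has no zero with $\operatorname{Re}s>-\kappa$.
\end{proof}

The value at $s=0$ is the classical principal value $\pv(u)$. It is independent of $f$. If $Q(s)f^s=0$, then $\bar Q(s)(u|f|^{2s})=0$. Hence
\[
S(u,[Q])=\bar Q\,\pv(u)
\]
is a well-defined sesquilinear pairing of $\cM$ and $\cM_!$ with values in distributions. Since $\partial_i(u|f|^{2s})=(\partial_iu+su\,\partial_if/f)|f|^{2s}$, it satisfies
\begin{equation}\label{e-lin}
S(Pu,v)=P\,S(u,v),\qquad S(u,Pv)=\bar P\,S(u,v)\qquad(P\in\cD).
\end{equation}

\begin{definition}
Let $\alpha\in\Gamma_c(X,\mathcal A^{n,0}(*D))$ and $\rho\in\Gamma(X,\Omega^n\otimes\cM_!)$. Write locally $\alpha=\chi u\,dz$, with $\chi$ smooth and $u\in\cM$, and $\rho=dz\otimes v$. We put
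\[
(\alpha,\rho)=c_n\int_X\chi\,S(u,v)\,dz\wedge d\bar z .
\]
\end{definition}

By \eqref{e-lin} the current under the integral is globally defined. The restriction of $(\alpha,\ )$ to sections of $\Omega^n\otimes\mathcal K$ plays the role of $\Res_\partial\alpha$, as the following properties show.

\begin{prop}\label{p-prop}\
\begin{enumerate}
\item[(i)] $(\partial\gamma,\rho)=0$ for $\gamma\in\Gamma_c(X,\mathcal A^{n-1,0}(*D))$.
\item[(ii)] If $\rho$ is a section of $\Omega^n\otimes\mathcal K$ and $\alpha$ is smooth on $X$, then $(\alpha,\rho)=0$.
\end{enumerate}
\end{prop}
\begin{proof}
(i) By a partition of unity we may assume that $\partial\gamma=\partial_i(\chi u)\,dz$. By \eqref{e-lin} the integrand is then $\partial_i(\chi S(u,v))\,dz\wedge d\bar z$. (ii) We can take $u=1$, and $S(1,v)=0$ for $v\in\mathcal K$.
\end{proof}

\subsection{Comparison with the cup product}
Let $X$ be compact. We have $\DR(\cM)\simeq Rj_*\C_U$ by Grothendieck's theorem \cite{Gr}. It is also well known that $\DR(\cM_!)\simeq j_!\C_U$; a proof is included in Lemma \ref{l-dual}. Therefore $\DR(\mathcal K)\simeq\C_D[-1]$. A section $\rho$ of $\Omega^n\otimes\cM_!$ thus has a class $[\rho]\in H^n_c(U)$. If $\rho$ is a section of $\Omega^n\otimes\mathcal K$, this class is the coboundary of a class in $H^{n-1}(D)$.

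\begin{prop}\label{p-cup}
If $X$ is compact and $\alpha\in\Gamma(X,\Omega^n(*D))$, then
\[
(\alpha,\rho)=c_n\int_U[\alpha]\cup\overline{[\rho]}.
\]
\end{prop}
\begin{proof}
By \eqref{e-lin}, $S$ defines a morphism from $\DR(\cM)\otimes_\C\overline{\DR(\cM_!)}$ to the de Rham complex of currents. In the derived category this is a morphism
\[
j_!\C_U\simeq Rj_*\C_U\otimes j_!\C_U\longrightarrow\C_X .
\]
By adjunction such a morphism is determined by its restriction to $U$. There it is the wedge product of holomorphic and antiholomorphic forms. Hence it is the canonical morphism, and on cohomology it induces the cup product $H^n(U)\otimes H^n_c(U)\to H^{2n}(X)$. Apply this to the cocycles $\alpha$ and $\bar\rho$ and integrate over $X$.
\end{proof}

\section{Divergent integrals}\label{s-3}
We keep the notation $\langle\alpha,\beta\rangle_{\lambda,\epsilon}$ and $t=\log\epsilon^{-2}$ of the Introduction.

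\begin{theorem}\label{t-main}
Let $D$ be an effective divisor, $\lambda$ a cut-off function, $\beta$ a nonzero section of $\Omega^n(*D)$, and $k=k(\beta)$. Let $\alpha\in\Gamma_c(X,\mathcal A^{n,0}(*D))$.
\begin{enumerate}
\item[(i)] For every $\eta<2\kappa$, as $\epsilon\to0$,
\[
\langle\alpha,\beta\rangle_{\lambda,\epsilon}=P_\lambda(t)+\sum_\sigma\epsilon^{-2\sigma}P_{\sigma,\lambda}(t)+O(\epsilon^\eta).
\]
The sum is over the nonzero roots $\sigma>-\kappa$ of $B_\beta$, and
\[
\deg P_\lambda\leq k,\qquad\deg P_{\sigma,\lambda}\leq\nu_\sigma-1.
\]
For every $\lambda$ there is an $\alpha$ for which all these bounds are attained.
\item[(ii)] There are linear forms $\mu_0,\dots,\mu_k$, depending on $\lambda$ and $\beta$, such that for all $\varphi\in C^\infty(X,\mathbb R)$
\[
P_{e^\varphi\lambda}(t)=\sum_{l=0}^k\frac1{l!}\,\mu_l\bigl((t+2\varphi)^l\alpha\bigr),
\qquad\text{and}\qquad\mu_k(\alpha)=(\alpha,R\beta).
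\]
\item[(iii)] If $X$ is compact and $\alpha$ is meromorphic, then
\[
\mu_k(\alpha)=c_n\int_U[\alpha]\cup\overline{[R\beta]}.
\]
\end{enumerate}
\end{theorem}

The first identity in (ii) is Svensson's formula \cite{Sv1}, Theorem 1.1, here with the exact number of terms. All the $\mu_l$ are given in terms of the operator $Q$ by \eqref{e-local} below. If $\mu_k(\alpha)\neq0$, then (ii) shows that every lower coefficient of $P_\lambda$ depends on $\lambda$. So the leading coefficient is the only one that can have a topological formula. For $k\geq1$ it depends on a meromorphic $\alpha$ only through the image of $[\alpha]$ in $H^{n+1}_D(X)=H_{n-1}(D)$, which is the Leray residue along a singular divisor.

\begin{remark}
The bounds in (i) are sharp as $\alpha$ varies; for a given $\alpha$ the degrees may be smaller. Suppose that $X$ is compact and $D$ is ample. Then every $\alpha$ is a combination of global meromorphic forms with smooth coefficients, and the functions $\varphi^k$ span $C^\infty(X)$ if $k\geq1$. Hence the finite part has degree exactly $k$ in $\varphi$ already for some meromorphic $\alpha$.
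\end{remark}

Next we compute $R\beta$ for logarithmic forms. Let $p\colon Y\to X$ be a log resolution which is an isomorphism over $U$, so that $p^*D=\sum a_iE_i$ has simple normal crossings. We call $\beta$ \emph{logarithmic} if $p^*\beta$ has at most simple poles along the $E_i$. For a set $I$ of indices put $E_I=\bigcap_{i\in I}E_i$ and $a_I=\prod_{i\in I}a_i$, and let $\Res_I$ be the iterated Poincar\'e residue along $E_I$, taken in a fixed order.

\begin{theorem}\label{t-log}
A nonzero form $\beta$ is logarithmic if and only if $B_\beta$ has no positive root, that is, if and only if no power divergence occurs for any $\alpha$. Suppose that this holds.
\begin{enumerate}
\item[(i)] $k=k(\beta)$ is the largest $|I|$ with $\Res_Ip^*\beta\neq0$, and $\Res_Ip^*\beta$ is holomorphic for $|I|=k$.
\item[(ii)] Every $\alpha\in\Gamma_c(X,\mathcal A^{n,0}(*D))$ can be written as $p^*\alpha=\alpha'+\partial\gamma$, where $\alpha'$ and $\gamma$ are compactly supported smooth forms with poles on the $E_i$, and the poles of $\alpha'$ are simple. For any such decomposition,
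\begin{equation}\label{e-log}
(\alpha,R\beta)=c_{n-k}\sum_{|I|=k}\frac1{a_I}\int_{E_I}\Res_I\alpha'\wedge\overline{\Res_Ip^*\beta}.
\end{equation}
The integrals converge absolutely.
\end{enumerate}
\end{theorem}

For $\alpha=\beta$, compare the volume asymptotics of Chambert-Loir and Tschinkel \cite{CT}, Section 4. If $X$ is projective, (i) says that $n+k$ is the weight of $[\beta]$ in Deligne's mixed Hodge structure on $H^n(U)$ \cite{De}.

Now let $D$ be reduced, and put $\tilde b_f=b_f/(s+1)$. Let $-\tilde\kappa$ be the largest root of these polynomials on $X$. The number $\tilde\kappa$ is the minimal exponent of $D$, and it is $\infty$ if $D$ is smooth. A \emph{local pair} consists of a form $\beta\in\Omega^n(*D)$ defined near the closure of a relatively compact connected open set $V\subset X$ and a form $\alpha\in\Gamma_c(V,\mathcal A^{n,0}(*D))$.

\begin{theorem}\label{t-crit}
Let $D$ be a reduced hypersurface.
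\begin{enumerate}
\item[(i)] We have $\langle\alpha,\beta\rangle_{\lambda,\epsilon}=O(t)$ for all local pairs in which $\beta$ has a simple pole if and only if $D$ has rational singularities. In this case
\begin{gather*}
\langle\alpha,\beta\rangle_{\lambda,\epsilon}=t\,I_0(\alpha)+I_1(\lambda)+O(\epsilon^\eta),\qquad
I_1(e^\varphi\lambda)=I_1(\lambda)+2I_0(\varphi\alpha),\\
I_0(\alpha)=c_{n-1}\int_{\tilde D}\Res\alpha'\wedge\overline{\Res p^*\beta},
\end{gather*}
where $\tilde D\subset Y$ is the strict transform of $D$. The estimate holds for all $\eta<2\min(1,\tilde\kappa-1)$. For every $\eta$ larger than this bound it fails for some local pair.
\item[(ii)] Let $m\geq1$. The finite part is an affine function of $\varphi$ for all local pairs in which $\beta$ has a pole of order at most $m$ if and only if none of $-1,\dots,-m$ is a root of $\tilde b_f$ at any point.
\item[(iii)] The condition in {\rm(ii)} holds for all $m$ if and only if $D$ is a rational homology manifold. If in addition $X$ is compact and $\alpha,\beta$ are meromorphic, with poles of any order, then
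\[
P_\lambda(t)=t\,c_{n-1}\int_D\Res\alpha\cup\overline{\Res\beta}+I_1(\lambda).
\]
\end{enumerate}
\end{theorem}

In (iii), $\Res$ is the map $H^n(U)\to H^{n+1}_D(X)\cong H^{n-1}(D)$, normalized as for smooth $D$.

\begin{example}
For $f=z_1^2+\dots+z_n^2$ one has $b_f=(s+1)(s+n/2)$. Thus (i) applies if $n\geq3$. If $n$ is odd, the finite part is affine in $\varphi$ for poles of every order. If $n$ is even, this first fails for poles of order $n/2$.
\end{example}

\begin{example}
Let $f$ be the cone over a smooth plane cubic $C$, and $\beta=dz/f$. After blowing up the origin, the exceptional divisor has multiplicity $3$ and meets $\tilde D$ along $C$. So $k=2$, and the coefficient of $t^2$ is $\frac16c_1\int_C\Res_C\alpha'\wedge\overline{\Res_Cp^*\beta}$.
\end{example}

The last theorem shows that Theorem \ref{t-log}(i) has no analogue for general $\beta$. Let $\mathcal L\subset\cM/\cO$ be the intersection homology module of $D$. It is the smallest coherent submodule that agrees with $\cM/\cO$ at the smooth points of $D$, and it is the lowest step of the weight filtration of $\cM/\cO$; see \cite{To,LY}.

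\begin{theorem}\label{t-ex}
For $r\geq2$ let $D$ be defined near the origin of $\C^{2r+1}$ by
\[
f=(x_1\cdots x_r+y_1v^{r+1})^2+\sum_{i=1}^rx_i^{2r+1}+\sum_{i=1}^{r-1}y_i^{2r+2}+v^{2r+4}+w^{2r+4},
\]
and let $\beta=dz/f$. Then $D$ has an isolated singularity, the class of $1/f$ lies in $\mathcal L$, and $k(\beta)=r$. If $\alpha$ has a simple pole, $P_{e^\varphi\lambda}(t)$ has degree at most $r-1$ in $(t,\varphi)$.
\end{theorem}

For $r=2$ the finite part is therefore affine in $\varphi$ when both forms have simple poles, which is the case Witten considered, but not for all poles of $\alpha$ of higher order.

\section{Zeta functions and duality}\label{s-4}
For $\alpha,\beta,\lambda$ as in Theorem \ref{t-main} and large $\operatorname{Re}s$, put
\[
Z(s)=c_n\int_X\lambda^{2s}\alpha\wedge\bar\beta .
\]
The following lemma is standard, see \cite{Sv1}. We include the short proof.

\begin{lemma}\label{l-mellin}
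$Z$ extends meromorphically to $\C$. Its poles are real, and only finitely many lie in any right half-plane. For all $A>0$ outside a discrete set,
\[
\langle\alpha,\beta\rangle_{\lambda,\epsilon}=\sum_{\sigma>-A}\operatorname{res}_{s=\sigma}\frac{e^{ts}Z(s)}s+O(\epsilon^{2A}).
\]
\end{lemma}
\begin{proof}
Pull back to $Y$ and use a partition of unity. For a piece supported away from $p^*D$, the function $Z$ is entire and the integral equals $Z(0)$ for small $\epsilon$.

Near a point of $p^*D$ we have $\lambda=e^\psi|z_1^{a_1}\cdots z_r^{a_r}|$ with all $a_i\geq1$. In the smooth coordinates $w_1=e^{\psi/a_1}z_1$, $w_i=z_i$ $(i>1)$, this becomes $\lambda=|w^a|$. The form becomes $\chi|w_1\cdots w_r|^{-2N}dV$ with a test function $\chi$. Apply $\partial_w\partial_{\bar w}|w|^{2b+2}=(b+1)^2|w|^{2b}$ and integrate by parts $M$ times in each of $w_1,\dots,w_r$. We get
\[
Z(s)=\prod_{i=1}^r\prod_{l=1}^M(a_is-N+l)^{-2}\int|w^a|^{2s}|w_1\cdots w_r|^{2M-2N}\chi_M\,dV
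\]
with test functions $\chi_M$. As $M$ is arbitrary, this gives the continuation. It also gives $Z(s)=O(|s|^{-2})$ at infinity in every vertical strip.

The regularized integral is a continuous function $I(t)$ that vanishes for $t\ll0$. By Fubini's theorem $\int e^{-st}I(t)\,dt=Z(s)/s$ for large $\operatorname{Re}s$. Invert this Laplace transform and move the contour to $\operatorname{Re}s=-A$.
\end{proof}

To see that poles really occur we use the following theorem of Kashiwara \cite{Ka2}. Let $\mathcal Db$ be the sheaf of distributions. If $\mathcal N$ is a regular holonomic $\cD$-module, then $C(\mathcal N)=\mathcal Hom_\cD(\mathcal N,\mathcal Db)$ is a regular holonomic $\bar\cD$-module, and its de Rham complex is isomorphic to $R\mathcal Hom_\cD(\mathcal N,\cO)$. With $\bar C$ denoting the conjugate functor, the natural map $\mathcal N\to\bar CC(\mathcal N)$ is an isomorphism. The same holds with the roles of $\cD$ and $\bar\cD$ exchanged.

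Fix a local equation $f$ and a real number $\sigma>-\kappa$. Put
\[
\cM^\sigma=\cM f^\sigma,\qquad\cM^\sigma_!=\cD_\sigma f^s/(s-\sigma)\cD_\sigma f^s.
\]
As in Section \ref{s-2}, Lemma \ref{l-pv} gives a pairing
\[
S_\sigma(uf^\sigma,[Qf^s])=\bar Q(s)\bigl(u|f|^{2s}\bigr)\big|_{s=\sigma}
\]
of these modules that satisfies \eqref{e-lin}. For $\sigma=0$ it is $S$.

\begin{lemma}\label{l-dual}
$S_\sigma$ induces an isomorphism $\overline{\cM^\sigma_!}\to C(\cM^\sigma)$. In particular, for each nonzero germ $v\in\cM^\sigma_!$ there is a germ $u\in\cM^\sigma$ with $S_\sigma(u,v)\neq0$. Moreover $\DR(\cM_!)\simeq j_!\C_U$.
\end{lemma}
\begin{proof}
Let $\widetilde\cM$ be the localization of $\cM[s]f^s$ at $s=\sigma$. Only finitely many of the polynomials $b_f(s-l)$, $l\geq1$, vanish at $\sigma$. Hence $(s-\sigma)^L\widetilde\cM\subset\cD_\sigma f^s$ for some $L$. So $\cM_!^\sigma$ is a coherent subquotient of $\widetilde\cM/(s-\sigma)^{L+1}\widetilde\cM$. The latter is an iterated extension of copies of the regular holonomic module $\cM^\sigma$. Thus $\cM^\sigma_!$ is regular holonomic.

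Let $e\in\cM_!^\sigma$ be the class of $f^s$. Since $b_f(\sigma+l)\neq0$ for $l\geq0$, the element $f^Ne$ generates $\cM^\sigma_!$ for every $N\geq0$. Put $\mathcal N=\bar C(\overline{\cM_!^\sigma})$, and suppose that a section $T$ of $\mathcal N$ vanishes on $U$. Then the distribution $T(\bar e)$ is supported on $D$, so it is locally killed by some $\bar f^N$. Hence $T$ kills a generator, and $T=0$.

The pairing gives a $\cD$-linear map $\iota\colon\cM^\sigma\to\mathcal N$. It is an isomorphism on $U$, because a distribution killed by $\bar\partial$ is holomorphic. It is injective, because $\cM^\sigma$ has no sections supported on $D$. Its cokernel is coherent and supported on $D$. So for a germ $T\in\mathcal N$ we have $f^NT=\iota(u)$ for some $N$ and $u$. Then $T-\iota(u/f^N)$ vanishes on $U$, and is therefore zero. Thus $\iota$ is an isomorphism, and applying $C$ gives the first claim.

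For $\sigma=0$ it follows that the conjugate of $\DR(\cM_!)$ is $R\mathcal Hom_\cD(\cM,\cO)$. By the dual form of Grothendieck's theorem this is $j_!\C_U$.
\end{proof}

\begin{prop}\label{p-poles}
For $\sigma>-\kappa$ the order of the pole of $Z$ at $\sigma$ is at most $\nu_\sigma$. If $\nu_\sigma\geq1$, it equals $\nu_\sigma$ for some $\alpha$. With $k=k(\beta)$ we have $\lim_{s\to0}s^kZ(s)=(\alpha,R\beta)$.
\end{prop}
\begin{proof}
By a partition of unity we may take $\alpha=\chi u\,dz$ with support in a chart where $\lambda=e^\psi|f|$ and \eqref{e-fe} holds with $\nu=\nu_\sigma$. The operator $\bar Q$ commutes with holomorphic functions. So conjugating \eqref{e-fe} gives
\begin{equation}\label{e-local}
(s-\sigma)^\nu Z(s)=c_n\int\chi\,e^{2s\psi}\,\bar Q(s)\bigl(u|f|^{2s}\bigr)\,dz\wedge d\bar z .
\end{equation}
By Lemma \ref{l-pv} the right-hand side is holomorphic at $\sigma$. Its value there is $c_n$ times the distribution $S_\sigma(uf^\sigma,[Qf^s])$ evaluated on $\chi e^{2\sigma\psi}$. This proves the first and the last assertion.

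If $\nu_\sigma\geq1$, choose a point at which the exponent in \eqref{e-fe} cannot be lowered. At this point $Qf^s\notin(s-\sigma)\cD_\sigma f^s$, since $s-\sigma$ is injective on $\widetilde\cM$. By Lemma \ref{l-dual} the value of \eqref{e-local} at $\sigma$ is nonzero for suitable $u$ and $\chi$.
\end{proof}

\section{Proof of Theorems \ref{t-main}, \ref{t-log} and \ref{t-crit}}\label{s-5}

\begin{proof}[Proof of Theorem \ref{t-main}]
Apply Lemma \ref{l-mellin} with $A<\kappa$ close to $\kappa$. A pole of $Z$ of order $\nu$ at $\sigma\neq0$ contributes $e^{t\sigma}=\epsilon^{-2\sigma}$ times a polynomial in $t$ of degree $\nu-1$. Let $\mu_l(\alpha)$ be the coefficient of $s^{-l}$ in the Laurent series of $Z$ at $0$. Then the origin contributes
\[
P_\lambda(t)=\sum_{l=0}^k\mu_l(\alpha)\,\frac{t^l}{l!}.
\]
By Proposition \ref{p-poles} the bounds in (i) hold, and each top coefficient is a nonzero linear form in $\alpha$. For $\mu_k$ with $k=0$ this is seen by taking $\alpha$ supported in $U$. Finitely many nonzero linear forms can be made nonzero simultaneously. This proves (i).

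Replacing $\lambda$ by $e^\varphi\lambda$ replaces $\psi$ by $\psi+\varphi$ in \eqref{e-local}. Expand $e^{s(t+2\varphi)}$ in powers of $s$ and take the residue at $0$. This gives the first formula in (ii). The second is the last assertion of Proposition \ref{p-poles}. Finally (iii) follows from Proposition \ref{p-cup}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t-log}]
Suppose that $p^*\beta$ has a pole of order at least $2$ along some $E_i$. Then for a suitable test function $\chi\geq0$ we have $\langle\chi\beta,\beta\rangle_{\lambda,\epsilon}\geq\mathrm{const}\cdot\epsilon^{-2/a_i}$ with a positive constant. So $B_\beta$ has a positive root, by Theorem \ref{t-main}(i).

Now let $\beta$ be logarithmic, and let $d$ be the largest $|I|$ with $\Res_Ip^*\beta\neq0$. Choose coordinates on $Y$ in which $z_1^{a_1}\cdots z_r^{a_r}$ is a local equation of $p^*D$, and write $p^*\beta=h\,dz/(z_1\cdots z_r)$. The function $h$ vanishes wherever $d+1$ of the variables $z_1,\dots,z_r$ vanish. So each monomial of $h$ omits at most $d$ of them, and
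\[
p^*\beta=\sum_{|I|\leq d}\frac{h_I}{z_I}\,dz
\]
with holomorphic $h_I$. For $|I|=d$ the residue $\Res_Ip^*\beta$ is, up to sign, the holomorphic form $h_I\bigwedge_{i\notin I}dz_i$ on $E_I$. By Example \ref{x-mon},
\[
s^d\sum_I\frac{h_I}{z_I}f^s=\sum_Is^{d-|I|}\frac{h_I}{a_I}\,\partial_If^s .
\]
The function $Z$ can be computed on $Y$, where $p^*\lambda$ is a cut-off function. So \eqref{e-local} on $Y$ shows that $Z$ has no positive poles and that
\[
\lim_{s\to0}s^dZ(s)=(p^*\alpha,\rho),\qquad\rho=dz\otimes\sum_{|I|=d}a_I^{-1}[h_I\partial_I].
\]
Here $\rho$ is a global section for the same reason as $R\beta$.

To find $\alpha'$, use a partition of unity on $Y$. If $m\geq2$ and $u$ is a Laurent monomial in $z_2,\dots,z_r$, then
\[
\frac{\chi u}{z_1^m}\,dz=\frac{(\partial_1\chi)u}{(m-1)z_1^{m-1}}\,dz
-\partial\Bigl(\frac{\chi u}{(m-1)z_1^{m-1}}\,dz_2\wedge\dots\wedge dz_n\Bigr).
\]
Repeating this in each variable gives $p^*\alpha=\alpha'+\partial\gamma$. By Proposition \ref{p-prop}(i), $(p^*\alpha,\rho)=(\alpha',\rho)$ for any such decomposition.

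The function $1/(z_1\cdots z_r)$ is locally integrable, and $\partial_{\bar z}(1/z)=\pi\delta_0$. Hence
\[
\bar\partial_I\,\frac1{z_1\cdots z_r}=\pi^{|I|}\,\delta_{z_I=0}\prod_{i\leq r,\ i\notin I}\frac1{z_i},
\]
where $\delta_{z_I=0}$ is the product of the delta functions in the $z_i$, $i\in I$. Also $c_1\int\pi\delta_0\,dz\wedge d\bar z=1$ in one variable, and the positive forms $c_n\,dz\wedge d\bar z$ are multiplicative. Therefore $(\alpha',\rho)$ is the right-hand side of \eqref{e-log} with $d$ in place of $k$. The integrands have only the singularities $1/z_i$, so they are integrable.

For $\alpha=\chi\beta$ with a suitable $\chi\geq0$ this expression is positive. So the largest order of the pole of $Z$ at $0$, as $\alpha$ varies, is $d$. By Proposition \ref{p-poles} on $X$, the polynomial $B_\beta$ has no positive root, $k=d$, and \eqref{e-log} holds.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t-crit}]
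(i) The local polynomial of $dz/f$ is $b_f(s-1)$, and that of any form with a simple pole divides it. By Theorem \ref{t-main}(i), the bound $O(t)$ therefore holds for all local pairs if and only if every root of every $\tilde b_f$ is less than $-1$. By Saito \cite{Sa2}, Theorem 0.4, this means that $D$ has rational singularities.

In this case $\kappa=1$ and $k\leq1$. Moreover $D$ is normal and its adjoint ideal is trivial, that is, $p_*\Omega_Y^n(\tilde D)=\Omega_X^n(D)$; see \cite{La}, Proposition 9.3.48. So $p^*\beta$ has a pole only along the smooth hypersurface $\tilde D$. The formulas follow from Theorems \ref{t-main}(ii) and \ref{t-log}.

The negative roots of $b_f(s-1)$ are at most $1-\tilde\kappa$, which gives the estimate of the remainder. If $\tilde\kappa<2$, then $1-\tilde\kappa>-\kappa$ is such a root at some point. By Theorem \ref{t-main}(i) the corresponding term occurs for $\beta=dz/f$ and some $\alpha$. Finally, near a smooth point take $f=z_1$, $\beta=dz/z_1$ and $\alpha=\chi\bar z_1\,dz$, with $\chi\geq0$ nonzero at that point. The remainder then has order exactly $\epsilon^2$.

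(ii) By Theorem \ref{t-main} the finite part is affine in $\varphi$ for all $\alpha$ if and only if $k(\beta)\leq1$. Put $\mathcal N_l=\cD_0f^{s-l}$. The condition on all $\beta$ is thus $sf^{s-m}\in\mathcal N_0$ at every point. By the definition of $b_f$, we have $\mathcal N_l=\mathcal N_{l-1}$ if and only if $b_f(-l)\neq0$. Likewise $s\mathcal N_1\subset\mathcal N_0$ if and only if $\tilde b_f(-1)\neq0$. So the condition on the roots is sufficient.

Conversely let $sf^{s-m}=Q(s)f^s$ with $Q\in\cD_0$. Then $Q(0)$ kills the constants, so $Q(s)=\sum_iQ_i\partial_i+sQ'(s)$ with $Q_i\in\cD$ and $Q'\in\cD_0$. Dividing by $s$ gives
\[
f^{s-m}=\sum_iQ_i\bigl((\partial_if)f^{s-1}\bigr)+Q'(s)f^s\in\mathcal N_1.
\]
Hence $\mathcal N_m=\dots=\mathcal N_1$ and $s\mathcal N_1\subset\mathcal N_0$.

(iii) A reduced hypersurface is a rational homology manifold if and only if no $\tilde b_f$ has an integral root; see \cite{To}, Theorem 1.2 and the discussion preceding it. This gives the first claim.

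In this case $u\bar v|f|^{2s}$ has at most a simple pole at $0$, for all $u,v\in\cM$. Its residue $T(u,v)$ is a distribution supported on $D$ and independent of $f$. It vanishes if $u$ or $v$ is holomorphic, by Lemma \ref{l-pv}. It satisfies \eqref{e-lin}, because the terms obtained by differentiating $|f|^{2s}$ carry a factor $s$. So $T$ defines a morphism
\[
\DR(\cM/\cO)\otimes_\C\overline{\DR(\cM/\cO)}\longrightarrow R\Gamma_D\C_X .
\]
Since $D$ is an oriented rational homology manifold, $R\Gamma_D\C_X\simeq\C_D[-2]$ and $\DR(\cM/\cO)\simeq\C_D[-1]$. The second isomorphism induces the map $\Res$ on cohomology. Our morphism is thus an endomorphism of $\C_D[-2]$, that is, a locally constant function on $D$. Its value can be computed at a smooth point, in coordinates with $f=z_1$, so it is a constant depending only on $n$. Hence $\mu_1(\alpha)$ is a universal multiple of $\int_D\Res\alpha\cup\overline{\Res\beta}$. Formula \eqref{e-log} for smooth $D$ shows that the factor is $c_{n-1}$.
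\end{proof}

\section{Proof of Theorem \ref{t-ex}}\label{s-6}
Put $n=q=2r+1$ and
\[
\xi=x_1\cdots x_r,\quad X_i=x_i^q,\quad\tau=y_1v^{r+1},\quad\delta=\frac1{(r+1)(r+2)}.
\]
Write $f=f_0+h$ with $h=2\xi\tau+\tau^2$. The Newton polyhedron of $f_0$ has $r$ compact facets, all of them simplices. The $l$-th facet is given by the weights $\ell_l$ for which $x_l$ has weight $3/(2q)$ and every monomial of $f_0$ other than $X_l$ has weight $1$. For each $l$,
\[
\ell_l(X_l)=\tfrac32,\qquad\ell_l(\xi)=\tfrac12,\qquad\ell_l(\tau)=\tfrac12+\tfrac\delta2,\qquad\ell_l(dz)=1-\delta.
\]
Here the weight of $dz$ is that of the product of all the variables. The \emph{order} of a monomial form is the minimum of its $r$ weights, and the order of an $n$-form is the least order of its monomials.

The monomials of $f_0$ are the vertices of these simplices, and $h$ lies above the Newton boundary. So $f_0$ and $f$ are convenient and nondegenerate, and they have isolated singularities \cite{Ko}.

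\subsection*{(a) The Gauss--Manin system}
For $F=f$ or $f_0$, let $G_F$ be the cokernel of
\[
d-\hbar^{-1}dF\wedge\colon\ \Omega^{n-1}_0[\hbar^{-1}]\longrightarrow\Omega^n_0[\hbar^{-1}],
\]
where $\Omega_0^\bullet$ denotes germs of holomorphic forms at the origin. The image of $\Omega_0^n$ is the Brieskorn lattice $H_F=\Omega^n_0/dF\wedge d\Omega_0^{n-2}$. The operator $\hbar^{-1}$ is invertible on $G_F$, and $\theta=\hbar\partial_\hbar+\hbar^{-1}F$ acts on it.

The decreasing $V$-filtration of $G_F$ satisfies $\hbar V^a=V^{a+1}$ and $H_F\subset V^{>0}$. The operator $\theta-a$ is nilpotent on $V^a/V^{>a}$, and $\theta-1$ is bijective on $V^{>1}$. Thus $G_F/V^{>1}$ is the direct sum of generalized eigenspaces of $\theta$. We write $\omega_1$ for the component of $\omega$ with eigenvalue $1$. We use two theorems.
\begin{enumerate}
\item[(A)] $V^a\cap H_F$ is the image of the forms of order at least $a$ \cite{Sa1,VK}.
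\item[(B)] $\tilde b_F$ is the minimal polynomial of $-\theta$ on $\tilde H/\hbar\tilde H$, where $\tilde H=\C[\theta]H_F$ \cite{Ma}.
\end{enumerate}
We have $\hbar\tilde H\subset V^{>1}$. So by (B), the multiplicity of $-1$ in $\tilde b_F$ is the least $l$ such that $(\theta-1)^l\omega_1=0$ for all $\omega\in H_F$.

Each variable has weight at least $1/(2r+4)$, which is larger than $\delta$. By (A), $\omega_1=0$ for every form $\omega$ that vanishes at the origin. It remains to compute $[dz]_1$ in $G_f$.

\subsection*{(b) Reduction to $f_0$}
Multiplication by $h$ raises the order by at least $1+\delta/2$. By (A), multiplication by the series $e^{-h/\hbar}$ therefore defines a map $G_f/V^{>1}\to G_{f_0}/V^{>1}$. Indeed it intertwines the two differentials, and only finitely many terms survive in the quotient. It commutes with $\theta$, and its inverse is multiplication by $e^{h/\hbar}$. Write $\langle m\rangle$ for the class of $m\,dz$ in $G_{f_0}$. The image of $[dz]$ is
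\begin{equation}\label{e-exp}
\langle1\rangle-2\hbar^{-1}\langle\xi\tau\rangle+\bigl(2\hbar^{-2}\langle\xi^2\tau^2\rangle-\hbar^{-1}\langle\tau^2\rangle\bigr).
\end{equation}
The three terms lie in $V^{1-\delta}$, $V^{1-\delta/2}$ and $V^1$.

Let $\mathcal E_l$ be the Euler vector field with weights $\ell_l$. Then $\mathcal E_lf_0=f_0+\frac12X_l$. For a monomial $m$, the relation in $G_{f_0}$ given by the contraction of $m\,dz$ with $\mathcal E_l$ reads
\[
\bigl(\theta-\ell_l(m\,dz)\bigr)\langle m\rangle=-\tfrac12\hbar^{-1}\langle mX_l\rangle .
\]
Let $m$ be a monomial in $\xi$ and $\tau$, and let $a$ be the order of $m\,dz$. Using $\theta\hbar^{-1}=\hbar^{-1}(\theta-1)$ and the fields $\mathcal E_1,\mathcal E_2,\dots$ in turn, we obtain
\begin{equation}\label{e-euler}
(\theta-a)^l\langle m\rangle=(-2\hbar)^{-l}\langle mX_1\cdots X_l\rangle,\qquad0\leq l\leq r.
\end{equation}
For $l=r$ the right-hand side lies in $V^{a+1/2}$, because $X_1\cdots X_r=\xi^q$. Hence the first two terms of \eqref{e-exp} have no component with eigenvalue $1$.

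The vector field $x_1\partial/\partial x_1$ gives the relation $\langle\tau^2(2\xi^2+qX_1)\rangle=\hbar\langle\tau^2\rangle$. The form $\tau^2dz$ has order $2$. So by \eqref{e-euler} the third term of \eqref{e-exp} is
\[
-q\hbar^{-2}\langle\tau^2X_1\rangle=2q(\theta-1)\hbar^{-1}\langle\tau^2\rangle .
\]
Let $e$ be the class of $\hbar^{-1}\langle\tau^2\rangle$ in $V^1/V^{>1}$. We have shown that $[dz]_1$ corresponds to $2q(\theta-1)e$, and that $(\theta-1)^re=0$.

\subsection*{(c) The value of $k$}
We claim that $(\theta-1)^{r-1}e\neq0$. By \eqref{e-euler} and (A), it suffices to find a linear form $\Lambda$ on germs of functions with the following properties: it vanishes on the Jacobian ideal of $f_0$, it vanishes on $m$ whenever $m\,dz$ has order greater than $r+1$, and $\Lambda(\tau^2X_1\cdots X_{r-1})\neq0$. Define
\[
\Lambda\bigl(\tau^2\xi^{2a}X_1^{b_1}\cdots X_r^{b_r}\bigr)=(-2/q)^{b_1+\dots+b_r}\qquad\text{if }a+b_1+\dots+b_r=r-1,
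\]
with $a,b_i\geq0$, and let $\Lambda$ vanish on all other monomials. In each listed monomial some $b_l$ is zero. So these monomials are distinct, and the corresponding forms have order $r+1$. None of them is divisible by $y_i^{2r+1}$, $v^{2r+3}$ or $w^{2r+3}$.

The remaining generators of the Jacobian ideal are $(2\xi^2+qX_i)/x_i$. Let $m$ be a monomial and $m'=m/x_i$. If $m'\xi^2$ is listed, it is divisible by all the $x_l$. Then $a\geq1$, and $m'X_i$ is listed too. If $m'X_i$ is listed, its degree in $x_i$ is at least $2r>2a$. Then $b_i\geq1$, and $m'\xi^2$ is listed too. In both cases $2\Lambda(m'\xi^2)+q\Lambda(m'X_i)=0$. This proves the claim.

Thus $[dz]_1$ is killed by $(\theta-1)^{r-1}$ and by no lower power. So $-1$ is a root of $b_f$ of multiplicity $r$, and $k(\beta)=r$.

\subsection*{(d) The weight}
By (a) and (b), every $\omega\in H_f$ lies in $(\theta-1)G_f$. The assignment $\hbar^{-l}\omega\mapsto l!\,\omega/f^{l+1}$ defines a map from $G_f$ to the $n$-th cohomology of the stalk $\DR(\cM)_0$, and it kills $(\theta-1)G_f$. Hence $g\,dz/f$ is exact in $\DR(\cM)_0$ for every holomorphic germ $g$.

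The module $\mathcal Q=(\cM/\cO)/\mathcal L$ is supported at the origin, so it is a sum of copies of the delta module. Every nonzero element of $\mathcal Q$ therefore has a multiple by a monomial that does not lie in $\sum_i\partial_i\mathcal Q$. It follows that the image of $1/f$ in $\mathcal Q$ is zero.

\subsection*{(e) Simple poles}
The classes of the $\partial_if/f$ generate $\cM/\cO$ away from the origin, so the submodule they generate contains $\mathcal L$. By (d) we can write $1/f=\sum_iQ_i(\partial_if/f)+g$, with $Q_i\in\cD$ and $g$ holomorphic. Put
\[
e_0=\sum_iQ_i\bigl((\partial_if)f^{s-1}\bigr)+gf^s.
\]
Then $se_0\in\cD_0f^s$, and $f^{s-1}=e_0+se_1$ for some $e_1\in\cM[s]f^s$. By (c) we have $s^rf^{s-1}\in\cD_0f^s$, and hence $s^{r+1}e_1\in\cD_0f^s$.

The product of an element of $\cM[s]f^s$ and the conjugate of another is a meromorphic family of distributions. By Lemma \ref{l-pv} it is holomorphic at $0$ if either element lies in $\cD_0f^s$. So
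\[
|f|^{2s-2}=e_0\bar e_0+s(e_0\bar e_1+e_1\bar e_0)+s^2e_1\bar e_1
\]
has a pole of order at most $r-1$ at $0$. If $\alpha$ has a simple pole, the same is then true of $Z$, and it remains true when $\alpha$ is multiplied by any smooth function. The last assertion follows from Theorem \ref{t-main}(ii). \hfill$\square$

\end{document}
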